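\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\half}{\tfrac12}

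\title{Central $L$-values for $\Sp(2n)\times\GL(2k)$ via square-integrable doubling kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cuspidal representation of $\Sp_{2n}$ over a number field with generic Arthur parameter, and let $\tau$ be a cuspidal representation of $\GL_{2k}$ of symplectic type. In the generalized doubling integral of Cai, Friedberg, Ginzburg and Kaplan, we replace the Eisenstein series by a square-integrable automorphic form on $\Sp_{4kn}$ with Arthur parameter $(\tau,2n)\boxplus1$. We prove that the resulting integral is nonzero on $\pi$ for some such form if and only if $L(\frac12,\pi\times\tau)\neq0$. There is no condition on $n$, on $k$, on the local components, or on the models of $\pi$. The required form is constructed by a descent from a residual representation of $\Sp_{8kn+2n}$.
\end{abstract}

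\maketitle
\tableofcontents

\section{Introduction}

The generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK} represents the tensor product $L$-function of a classical group and a general linear group without requiring the cusp form to have any particular model. Let us describe it for $G=\Sp_{2n}$ over a number field $F$ with ad\`ele ring $\A$, writing $[G]=G(F)\backslash G(\A)$. The partition $((2k-1)^{2n},1^{2n})$ determines a unipotent subgroup $U$ of $\Sp_{4kn}$ and a character $\psi_U$ of $[U]$, whose stabilizer contains $G\times G$. For a cusp form $\phi$ on $G$ and an automorphic form $\theta$ on $\Sp_{4kn}$, put
\begin{equation}\label{xi}
\xi(\phi,\theta)(g)=\int_{[G]}\int_{[U]}\phi(h)\,\theta(u(g\times h))\,\psi_U^{-1}(u)\,du\,dh .
\end{equation}
Suppose that $\phi$ lies in a cuspidal representation $\pi$, and that $\theta$ is an Eisenstein series induced from $\Delta(\sigma,2n)|\det|^s$, where $\Delta(\sigma,2n)$ is the Speh representation of a cuspidal representation $\sigma$ of $\GL_k(\A)$. Then \eqref{xi} is Eulerian and represents $L^S(s+\frac12,\pi\times\sigma)$ \cite{CFGK,GS20}.

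Jin and Yan \cite{JY}, extending work of Ginzburg and Soudry \cite{GS20}, took a Fourier coefficient of this function and obtained a New Way integral for the same $L$-function. As motivation they point to the work of Kudla, Rallis and Soudry \cite{KRS}, in which the behavior of an $L$-function at a special point is explained by the non-vanishing of a theta lift. For twists of higher rank, the candidates to replace the theta lift are the lifts of Ginzburg \cite{G03,G08}, put in a general framework by Jiang \cite{J14}. Ginzburg and Soudry \cite{GS24} have proposed a program that relates these lifts to poles. The present paper treats the central value.

At $s=0$ the Eisenstein series above has Arthur parameter $(\sigma\boxplus\sigma^\vee,2n)\boxplus1$. The $L$-value that it produces is, up to a root number, a square root of $L(\frac12,\pi\times(\sigma\boxplus\sigma^\vee))$. This suggests replacing $\sigma\boxplus\sigma^\vee$ by a \emph{cuspidal} representation $\tau$ of $\GL_{2k}(\A)$ of symplectic type, that is, one for which $L(s,\tau,\wedge^2)$ has a pole at $s=1$. The parameter then belongs to the discrete spectrum, and \eqref{xi} no longer unfolds to an Euler product. Our first result says that it still detects the central value.

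\begin{thm}\label{main}
Let $n,k\geq1$. Let $\pi$ be an irreducible cuspidal automorphic representation of $\Sp_{2n}(\A)$ with generic Arthur parameter. Let $\tau$ be an irreducible cuspidal automorphic representation of $\GL_{2k}(\A)$ of symplectic type. The following are equivalent.
\begin{enumerate}
\item The complete $L$-value $L(\frac12,\pi\times\tau)$ is nonzero.
\item There is an irreducible square-integrable automorphic representation $\Theta$ of $\Sp_{4kn}(\A)$, with Arthur parameter $(\tau,2n)\boxplus1$, such that $\xi(\phi,\theta)\neq0$ for some $\phi\in\pi$ and $\theta\in\Theta$.
\end{enumerate}
\end{thm}

The hypothesis on $\pi$ concerns only its parameter, so $\pi$ need not have a Whittaker model. For example, it may come from a holomorphic Siegel cusp form. We also do not assume $L(\frac12,\tau)\neq0$, as is done for the kernels in \cite{GS24}.

Our second result constructs the kernel. If $L(\frac12,\pi\times\tau)\neq0$, there is an irreducible residual representation $\E$ of $\Sp_{8kn+2n}(\A)$ whose constant term along $\GL_{4kn}\times G$ is $\Delta(\tau,2n)|\det|^{-n}\otimes\overline\pi$ (see Section \ref{sec-statement}).

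\begin{thm}\label{descent}
Suppose that $L(\frac12,\pi\times\tau)\neq0$. Let $\D$ be the space of Fourier coefficients of $\E$ attached to the partition $((2k+1)^{2n},1^{4kn})$, restricted to $\Sp_{4kn}(\A)$. Then $\D$ consists of square-integrable automorphic forms with parameter $(\tau,2n)\boxplus1$, and $\xi$ is nonzero on $\pi\times\D$.
\end{thm}

When $k=1$, the group $U$ is trivial, the representations $\Theta$ are of Ikeda type, and \eqref{xi} is the Miyawaki lift in equal rank. For $n=k=1$ and holomorphic forms, its relation with the central value is due to Ichino \cite{Ich}. For $k=1$ and general $n$, such a relation was conjectured by Ikeda \cite{Ike} and Atobe \cite{Ato}, with a fixed holomorphic kernel. Theorem \ref{main} lets the kernel vary in its packet, in the manner of the Gan--Gross--Prasad conjectures \cite{GGP}, and it holds for every $k$. It is a criterion for non-vanishing. We do not prove an exact formula for $\xi$, and we do not determine which $\Theta$ occurs in (2).

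Here is an outline of the proof. The main point is the non-vanishing in Theorem \ref{descent}. We pair a Fourier--Jacobi coefficient of $\E$ of type $((2k)^{4n},1^{2n})$ with $\pi$, and obtain functions on the split group $\SO_{4n}$. Their asymptotics give a nonzero map to a degenerate principal series with exponent $+\frac12$. Sections with this exponent are square-integrable on the open Bruhat cell, so they cannot be singular. Hence a non-degenerate Fourier coefficient on $\SO_{4n}$ is nonzero, and root exchange turns this coefficient into $\xi$. The parameter of $\D$ is found by a local computation on $\Sp_{12kn}$. For the converse, we extend $\Theta$ to a larger symplectic group and compute a constant term of the extended kernel. This forces an Eisenstein series induced from $\tau\otimes\overline\pi$ to have a pole.

Several of the tools come from earlier work. Descent from residual representations and root exchange are due to Ginzburg, Rallis and Soudry \cite{GRS99,GRS11}. Residues are used to study central values in \cite{GJR,JZ}, and coefficients of a descent are compared with constant terms in \cite{GRS11,LM}. The deformation in Lemma \ref{deform} is that of Gomez, Gourevitch and Sahi \cite{GGS}. Raising an orbit inside its stabilizer is the idea of \cite{JLS}, and the local-global argument for singular forms goes back to Howe \cite{How} and Li \cite{Li}. Section \ref{sec-tower} is a form of Ginzburg's tower property \cite{G03}. Lemma \ref{open} is the open orbit term of \cite{GS21} and of Hou \cite{Hou}, and Lemma \ref{inverse} is modeled on the theorem of Gomez and Zhu \cite{GZ} for the Weil representation.

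Section \ref{sec-prelim} fixes notation and collects what we need about residual representations. Section \ref{sec-exchange} contains the root exchange lemmas. In Section \ref{sec-statement} we state three theorems and deduce Theorems \ref{main} and \ref{descent} from them. These three are proved in Sections \ref{sec-nonvanishing}, \ref{sec-tower} and \ref{sec-unramified}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Fix $\tau$ as in Theorem \ref{main} and a nontrivial character $\psi$ of $F\backslash\A$. Automorphic forms are smooth and need not be finite under a maximal compact subgroup. Automorphic representations are taken on their smooth vectors, so that the Dixmier--Malliavin theorem applies. The symbols $\times$ and $\rtimes$ denote normalized induction, and exponents are normalized. We put $H_\ell=\Sp_{4k\ell}$.

Let $V$ be a symplectic space and $\g=\mathfrak{sp}(V)$. For an isotropic subspace $Y$, let $P_Y$ be its stabilizer and $N_Y$ the unipotent radical of $P_Y$. On $\GL(Y)$ we have
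\begin{equation}\label{modulus}
\delta_{P_Y}^{1/2}=|\det|^{(\dim V-\dim Y+1)/2}.
\end{equation}
The adjoint of $u\in\End(V)$ is $u^*$. When $V$ is a sum of blocks permuted by duality, we map $\Hom(B,B')$ to $\g$ by $u\mapsto u-u^*$. All gradings of $\g$ come from rational gradings of $V$.

\subsection{Fourier coefficients}
Let $N\subset\Sp(V)$ be a unipotent subgroup with Lie algebra $\n$, and let $f\in\g(F)$ satisfy $\tr(f[\n,\n])=0$. Put $\psi_f(\exp u)=\psi(\frac12\tr(fu))$ and
\[
\FF_{\n,f}(\theta)(g)=\int_{[N]}\theta(ug)\psi_f^{-1}(u)\,du .
\]
At a finite place, the corresponding twisted Jacquet module of a smooth representation $\Pi$ is written $\Pi_{\n,f}$. It is an exact functor of $\Pi$.

Given a symplectic space $W$ and $p\geq1$, let $W^{(p)}=A_1\oplus\dots\oplus A_{2p-1}$ be a sum of copies of $W$. We pair $A_a$ with $A_a^*=A_{2p-a}$ by $(-1)^{p-a}$ times the form of $W$. Let $f_p$ be the shift $A_a\to A_{a+1}$, with $f_p(A_{2p-1})=0$. For $V=W^{(p)}\oplus C$, let $\fu_p$ be the nilradical of the stabilizer of the flag
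\[
A_1\subset A_1\oplus A_2\subset\dots\subset A_1\oplus\dots\oplus A_{p-1}.
\]
The group $\Sp(W)\times\Sp(C)$ normalizes $\fu_p$ and fixes $f_p$. We write
\[
\theta^{W,p}=\FF_{\fu_p,f_p}(\theta)\big|_{\Sp(C)(\A)} .
\]
For $p=k$ and $\dim W=\dim C=2n$, the pair $(\fu_k,f_k)$ gives $(U,\psi_U)$, and
\[
\xi(\phi,\theta)(1)=\int_{[G]}\theta^{W,k}(h)\phi(h)\,dh .
\]
Since $\theta$ may be translated, it suffices to consider $\xi$ at $g=1$.

\subsection{Eisenstein series}
We use Arthur's classification \cite{Art}, whose remaining inputs are supplied in the preprints \cite{AGIKMS,HD}, in the following form. Each irreducible constituent of the discrete spectrum of a symplectic group has a parameter $\boxplus_i(\tau_i,b_i)$, which gives its Satake parameters at almost all places. Only finitely many constituents have a given parameter and a given level. The parameter is \emph{generic} if all $b_i=1$. In that case the $\tau_i$ are of orthogonal type, the constituents have multiplicity one, and their local components lie in the corresponding $L$-packets. For such a $\pi$ we put $L(s,\pi\times\tau)=\prod_iL(s,\tau_i\times\tau)$. This function is entire.

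\begin{prop}[see \cite{JLZ}]\label{pole}
Let $\pi$ be cuspidal with generic parameter. The Eisenstein series induced from $\tau|\det|^s\otimes\pi$ has no pole with $\mathrm{Re}(s)>\frac12$. It has a pole at $s=\frac12$ if and only if $L(\frac12,\pi\times\tau)\neq0$.
\end{prop}

We recall the reason. Up to $\varepsilon$-factors, the intertwining operator is
\begin{equation}\label{cs}
c(s,\pi)=\frac{L(s,\pi\times\tau)\,L(2s,\tau,\wedge^2)}{L(s+1,\pi\times\tau)\,L(2s+1,\tau,\wedge^2)}
\end{equation}
times a product of normalized local operators. The exponents of $\tau_v$ and $\tau_{i,v}$ lie in $(-\frac12,\frac12)$. Factoring into rank one operators therefore shows that the normalized operators are holomorphic and nonzero for $\mathrm{Re}(s)\geq\frac12$.

\subsection{The kernels}
Let $\K_\ell$ be the space of square-integrable automorphic forms on $H_\ell(\A)$ with parameter $(\tau,2\ell)\boxplus1$, and let $\K_0=\mathbb C$. At an unramified place write
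\[
\tau_v=\chi_1\times\dots\times\chi_k\times\chi_k^{-1}\times\dots\times\chi_1^{-1},\qquad
I_{\ell,v}=\chi_1({\det}_{2\ell})\times\dots\times\chi_k({\det}_{2\ell})\rtimes1 .
\]
A smooth $H_\ell(F_v)$-module is \emph{of type $I_{\ell,v}$} if it is a subquotient of a direct sum of copies of $I_{\ell,v}$. Every irreducible $\Theta\subset\K_\ell$ has this property for almost all $v$.

\begin{lem}\label{recognize}
Let $\D$ be an $H_\ell(\A)$-stable space of smooth functions of uniform moderate growth on $[H_\ell]$, of type $I_{\ell,v}$ for almost all $v$. Then $\D\subset\K_\ell$. The constant term of $\theta\in\D$ along $N_Y$ vanishes unless $\dim Y=2ki$ for an integer $i$, and then it lies in $\Delta(\tau,i)|\det|^{-\ell+i/2}\rtimes\K_{\ell-i}$.
\end{lem}

\begin{proof}
Let $P=MN$ be a parabolic subgroup and $A_M$ the split center of $M$. Pair the constant term $\theta_N$ with a vector in a cuspidal representation of $M(\A)^1$. This gives a continuous function on $M(\A)/M(\A)^1$. It is finite under $A_M(F_v)$, because the Jacquet modules of $I_{\ell,v}$ have finite length. Two places of different residue characteristic generate a dense group of translations. The function is therefore an exponential polynomial, of bounded degree.

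Suppose that the cuspidal datum $\rho_1|\det|^{e_1}\otimes\dots\otimes\rho_r|\det|^{e_r}\otimes\sigma$ occurs. For almost all $v$ it is a subquotient of a Jacquet module of $I_{\ell,v}$. Compare Satake parameters and apply strong multiplicity one for isobaric sums \cite{JS}. We find that we may take all $\rho_i=\tau$, that $\sigma\subset\K_{\ell-r}$, and that
\[
\{|e_1|,\dots,|e_r|\}=\{\ell-\half,\dots,\ell-r+\half\}.
\]
By the geometric lemma, every exponent of $I_{\ell,v}$ along the Borel subgroup is a shuffle of initial segments of the strings
\[
\chi_i^{\pm1}|\cdot|^{-\ell+1/2},\ \chi_i^{\pm1}|\cdot|^{-\ell+3/2},\ \dots .
\]
The exponent of $\chi_i$ lies in $(-\frac12,\frac12)$, so each of these characters determines its half-integer shift. Consequently each $e_i$ is either $-\ell+\frac12$, or $e_{i'}+1$ for some $i'<i$. The $|e_i|$ are distinct, and hence $e_i=-\ell+i-\frac12$.

Only finitely many $\sigma$ occur for a given $\theta$. A function with no cuspidal component is zero \cite[I.3.4]{MW95}, so $\theta$ is finite under the center of the enveloping algebra. Its cuspidal exponents are negative, so it is square-integrable \cite[I.4.11]{MW95}. Its Satake parameters place it in $\K_\ell$.

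The vanishing assertion is now clear. For $\dim Y=2ki$, the constant term is a sum of terms $(\log|\det|)^a|\det|^{-\ell+i/2}\theta_a$. By the same criterion, each $\theta_a$ is square-integrable modulo the center on the Levi subgroup. By \cite{MW89} and its Satake parameters, it lies in $\Delta(\tau,i)\otimes\K_{\ell-i}$. The Casimir operators act semisimply on square-integrable forms, and $-\ell+i/2\neq0$. So only $a=0$ occurs.
\end{proof}

Let $\varphi$ be a generic parameter, possibly $\varphi=1$, and let $j\geq1$. We call an irreducible discrete representation $\Sigma$ with parameter $\varphi\boxplus(\tau,2j)$ \emph{standard} if its cuspidal components lie in spaces
\begin{equation}\label{standard}
\tau|\det|^{-j+1/2}\times\tau|\det|^{-j+3/2}\times\dots\times\tau|\det|^{-j_0-1/2}\rtimes\sigma,
\end{equation}
where $0\leq j_0\leq j$ and $\sigma$ is cuspidal with parameter $\varphi\boxplus(\tau,2j_0)$. By Lemma \ref{recognize}, every irreducible $\Theta\subset\K_j$ is standard.

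\begin{lem}\label{up}
Let $\Sigma$ be standard with parameter $\varphi\boxplus(\tau,2j)$. There is a standard representation with parameter $\varphi\boxplus(\tau,2j+2)$ whose constant term along $\GL_{2k}$ is a nonzero subspace of $\tau|\det|^{-j-1/2}\rtimes\Sigma$.
\end{lem}

\begin{proof}
Consider the Eisenstein series induced from $\tau|\det|^s\otimes\Sigma$ at $s_0=j+\frac12$. Its cuspidal components are sums of intertwining operators. These move $\tau|\det|^s$ to the right through the factors $\tau|\det|^{-e}$ of \eqref{standard}, change $s$ to $-s$, and move the factor back.

By \cite{MW89}, the moves to the right are holomorphic at $s_0$, since $s_0+e\geq2$. A move back has a pole only if $s_0-e=1$. If $j_0<j$, the change of sign is holomorphic at $s_0$. Otherwise its residue would give a square-integrable representation whose Satake parameters come from no Arthur parameter. Thus only the last rank one operator can have a pole, and that pole is at most simple.

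The last term is the cuspidal component of the image of the operator
\[
M(s):\tau|\det|^s\rtimes\Sigma\longrightarrow\tau|\det|^{-s}\rtimes\Sigma .
\]
Outside a finite set $S$ of places, $M(s)$ acts on spherical vectors by the partial product $c^S(s,\Sigma)$, defined as in \eqref{cs}. This equals $L^S(s-j+\frac12,\tau\times\tau)$ times Euler products which converge absolutely at $s_0$, so it has a pole. At $v\in S$, sections supported in the open cell show that the local operator has no zero. Hence $M(s)$ has a pole at $s_0$.

The residues of the Eisenstein series are therefore nonzero, and their cuspidal components have the form \eqref{standard} with $j+1$ in place of $j$. They are square-integrable, and their constant terms along $\GL_{2k}$ are given by the residue of $M(s)$. Any irreducible summand has the required properties.
\end{proof}

\section{Root exchange}\label{sec-exchange}

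Local statements in this section refer to a finite place $v$. Put $\omega_f(u,u')=\tr(f[u,u'])$.

\subsection{Exchanging blocks}

\begin{lem}[{\cite[\S7.1]{GRS11}, \cite[Lemma 2.2]{GRS99}}]\label{exchange}
Let $\fm=\fc\oplus\fa\oplus\fb$ be the Lie algebra of a unipotent subgroup, with $[\fm,\fm]\subset\fc$ and $\tr(f\fa)=\tr(f\fb)=0$. Suppose that $\omega_f$ vanishes on $\fm\times\fc$, $\fa\times\fa$ and $\fb\times\fb$, and is perfect on $\fa\times\fb$. Let $R$ be a subgroup which fixes $f$ and normalizes $\fa,\fb,\fc$, and put $\delta(r)=|\det\Ad(r)|_{\fb}|$. For an automorphic representation $\Pi$,
\[
\big\{\FF_{\fc+\fb,f}(\theta)|_{R(\A)}:\theta\in\Pi\big\}=\delta\cdot\big\{\FF_{\fc+\fa,f}(\theta)|_{R(\A)}:\theta\in\Pi\big\}.
\]
Locally, $\Pi_{\fc+\fb,f}\cong\delta\otimes\Pi_{\fc+\fa,f}$ as $R(F_v)$-modules.
\end{lem}

To get the global statement in this form, start from the usual identity
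\[
\FF_{\fc+\fb,f}(\theta)(r)=\int_{\fb(\A)}\FF_{\fc+\fa,f}(\theta)(\exp(b)r)\,db .
\]
Convolving $\theta$ with a Schwartz function $\Phi$ on $\fa(\A)$ multiplies the integrand by $\widehat\Phi(\Ad(r)^{-1}b)$. After a change of variables,
\[
\FF_{\fc+\fb,f}(\Phi*\theta)(r)=\delta(r)\,\FF_{\fc+\fa,f}(\widehat\Phi*\theta)(r).
\]
Both inclusions now follow from the Dixmier--Malliavin theorem.

Next let
\[
V=W^{(p)}\oplus B_1\oplus\dots\oplus B_m\oplus C\oplus B_m^*\oplus\dots\oplus B_1^*,
\]
where $C$ is non-degenerate and $B_j,B_j^*$ are dual isotropic blocks. Put $B_{m+1}=C$. Let $f$ be the sum of $f_p$ and of elements of $\g$ given by maps $B_j\to B_{j+1}$. Call a sequence $\mathbf i$ \emph{admissible} if
\[
1\leq i_1\leq\dots\leq i_m\leq i_{m+1}=p,\qquad\text{and}\qquad i_{j+1}\leq i_j+1\ \text{ whenever } f(B_j)\neq0 .
\]
Order the blocks by the relations
\[
A_1\prec\dots\prec A_p,\qquad B_1\prec\dots\prec B_{m+1},\qquad A_a\prec B_j\ \ (a<i_j),\qquad B_j\prec A_a\ \ (i_j<a\leq p),
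\]
their duals, and transitivity. Let $\n_{\mathbf i}\subset\g$ be spanned by the spaces $\Hom(B',B)$ with $B\prec B'$. For $\mathbf i=(p,\dots,p)$, this is the sum of $\fu_p$ and the nilradical, in $\mathfrak{sp}((W^{(p)})^\perp)$, of the flag defined by $B_1,\dots,B_m$.

\begin{lem}\label{shuffle}
Any two of the pairs $(\n_{\mathbf i},f)$ with $\mathbf i$ admissible are related by a sequence of applications of Lemma \ref{exchange}. Here $R$ is any group preserving $f$ and the blocks. Lowering $i_j$ from $i+1$ to $i$ replaces $\fb=\Hom(B_j,A_i)$ by $\fa=\Hom(A_{i+1},B_j)$.
\end{lem}

\begin{proof}
If $\mathbf i$ is not constant, take the least $j$ with $i_j<i_{j+1}$, and raise $i_j=i$ to $i+1$. The new sequence is admissible, and repeating this step leads to $(p,\dots,p)$.

The union of the old and the new order is again an order. Let $\fm$ be its Lie algebra, and let $\fc$ be that of the intersection. The relations $A_i\prec B_j$ and $B_j\prec A_{i+1}$ are covering relations in the union, so $[\fm,\fm]\subset\fc$. The form $\omega_f$ receives a contribution only from chains $B\prec B'\prec B''$ such that $f$ has a nonzero component $B\to B''$. By admissibility, the only such chains are $A_i\prec B_j\prec A_{i+1}$ and its dual. Since $f:A_i\to A_{i+1}$ is bijective, the pairing on $\fa\times\fb$ is perfect.
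\end{proof}

\subsection{Vanishing of coefficients}

\begin{lem}\label{small}
Let $\g=\mathrm{Lie}(H_\ell)$ be graded, let $f\in\g_{-2}$, and let $\psi_f$ be a character of $\exp\n$. Let $\Pi$ be of type $I_{\ell,v}$.
\begin{enumerate}
\item If $\n\supset\g_{\geq2}$ and $f^{2k}\neq0$, then $\Pi_{\n,f}=0$.
\item Suppose that $\n\supset\g_{>d}$ with $d<2$. Let $u=u_1-u_1^*\in\g_d$ be nilpotent, normalize $\n$, commute with $f$, and lie outside $\n$. Suppose that $u_1$ has degree $d$ and that
\begin{equation}\label{higman}
u_1=\sum_{a+b=2k-1}f^aEf^b\qquad\text{for some }E\in\End(V).
\end{equation}
Then $\exp(F_vu)$ acts trivially on $\Pi_{\n,f}$.
\end{enumerate}
For $\theta\in\K_\ell$, it follows that $\FF_{\n,f}(\theta)$ is zero in case (1), and is left invariant under $\exp(\A u)$ in case (2).
\end{lem}

\begin{proof}
The representation $I_{\ell,v}$ is induced from a character of a parabolic subgroup $Q$ which stabilizes a flag in $V$ with $2k$ steps. Suppose that it has a nonzero twisted Jacquet module for a pair $(\n',f')$. By the localization principle \cite[\S6]{BZ}, $\psi_{f'}$ is trivial on the intersection of $\exp\n'$ with some conjugate $Q'$ of $Q$. So there is an element $z$ of the nilradical of $\mathrm{Lie}(Q')$ which has the same trace pairing with $\n'$ as $f'$. It satisfies $z^{2k}=0$.

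In case (1) we get $z\in f+\g_{>-2}$. The component of $z^{2k}$ of degree $-4k$ is $f^{2k}$, a contradiction.

In case (2), take $\n'=\n+F_vu$, with any character extending $\psi_f$. Then $z\in f+\g_{\geq-d}$. We may assume that $E$ is homogeneous, of degree $d+4k-2$. Comparing degrees gives
\[
0=\tr(Ez^{2k})=\sum_{a+b=2k-1}\tr(Ef^bz_{-d}f^a)=\tr(u_1z)=\half\tr(uz).
\]
So only the extension which is trivial on $\exp(F_vu)$ has a nonzero Jacquet module. This proves (2). The global assertions follow, the second by Fourier expansion along $F\backslash\A$.
\end{proof}

Condition \eqref{higman} holds if $u_1$ commutes with $f$ and has image in an $f$-stable subspace $L$ which is free over $F[f]/(f^{2k})$. Indeed, let $y_i$ be free generators of $L$. Let $E_0$ send $f^{2k-1}y_i$ to $y_i$, and the other $f^ay_i$ to $0$. Then $\sum f^aE_0f^b$ is the identity on $L$, and we can take $E=E_0u_1$.

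\subsection{Passing to a constant term}
Let $V=L\oplus V_1\oplus L'$, with $L$ and $L'$ dual isotropic subspaces orthogonal to $V_1$. Let $f$ and $h$ be the lowering and semisimple elements of an $\mathfrak{sl}_2$-triple preserving this decomposition. Suppose that all Jordan blocks of $f$ on $L$ have size $2k$, and that $h$ has even eigenvalues on $V_1$. Let $Z$ act by $1,0,-1$ on $L,V_1,L'$. Let $\n_t$ be the sum of the eigenspaces of $\mathrm{ad}(h+tZ)$ with eigenvalue greater than $1$. The grading by $h+Z$ is even, so $\n_1$ is its part of degree at least $2$.

For large $t$ the algebra $\n_t=\n_\infty$ does not depend on $t$. The coefficient $\FF_{\n_\infty,f}$ is the constant term along $N_L$, followed by the $(2k,c)$-coefficient of \cite{CFGK} on $\GL(L)$, where $\dim L=2kc$, and by the coefficient attached to $f|_{V_1}$.

Let $R$ be a reductive group centralizing $f,h,Z$. Let $\delta_1$ be the absolute value of its determinant on the part of $\n_1$ of negative $Z$-weight. For real $s$, put $a_s=\exp(sZ)$ at the archimedean places.

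\begin{lem}\label{deform}
\begin{enumerate}
\item The spaces $\FF_{\n_1,f}(\K_\ell)$ and $\delta_1\FF_{\n_\infty,f}(\K_\ell)$ have the same restriction to $R(\A)$. If $\Pi$ is of type $I_{\ell,v}$, then $\Pi_{\n_1,f}\cong\delta_1\otimes\Pi_{\n_\infty,f}$.
\item Let $\Pi$ be any automorphic representation, and suppose that $a_s\in R(\A)$. For each $\theta\in\Pi$ there is $\theta'\in\Pi$ such that, for all $B>0$, $s\geq0$ and $r\in R(\A)$,
\[
\FF_{\n_1,f}(\theta)(a_sr)=\delta_1(a_sr)\,\FF_{\n_\infty,f}(\theta')(a_sr)+O_B\big(e^{-Bs}\|r\|^{c_B}\big).
\]
Every $\theta'\in\Pi$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many $t>1$ at which $\n_t$ jumps. At such a $t$, grade $\g$ by $h+tZ$. The space $\g_1$ has no vector of $Z$-weight $0$, since $h$ has even eigenvalues on the centralizer of $Z$. The radical $\fr$ of $\omega_f$ on $\g_1$ is the centralizer of $f$ in $\g_1$. Its $h$-weights are at most $0$, so its $Z$-weights are positive.

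Write $\g_1=\fr\oplus\fa\oplus\fb$, where $\fb$ is the part of negative $Z$-weight and $\fa$ is an $R$-stable complement of $\fr$ in the positive part. As the parameter crosses $t$, the algebra changes from $\g_{>1}+\fb$ to $\g_{>1}+\fr+\fa$. Lemma \ref{exchange} applies with $\fc=\g_{>1}+\fr$, and the product of the resulting characters over all $t$ is $\delta_1$. It remains to compare $\g_{>1}+\fb$ with $\g_{>1}+\fr+\fb$.

An element of $\fr$ has the form $u_1-u_1^*$, where $u_1$ commutes with $f$ and has image in $L$. In case (1), Lemma \ref{small}(2) with $d=1$ shows that $\fr$ acts trivially.

In case (2), expand along $\fr(F)\backslash\fr(\A)$ and integrate by parts in the nonconstant terms. Each derivative along $\fr$ gains a factor $e^{-s}$, because $\Ad(a_s)^{-1}$ contracts $\fr$. Since $\theta$ has uniform moderate growth, these terms contribute only to the error.
\end{proof}

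\section{The descent and statement of theorems}\label{sec-statement}

Let $\pi$ be as in Theorem \ref{main}. The conjugate representation $\overline\pi$ has the same parameter $\varphi$. Suppose for the moment that $L(\frac12,\pi\times\tau)\neq0$. By Proposition \ref{pole}, the residue at $s=\frac12$ of the Eisenstein series induced from $\tau\otimes\overline\pi$ contains a standard representation with parameter $\varphi\boxplus(\tau,2)$. Apply Lemma \ref{up} to it $2n-1$ times. We obtain an irreducible discrete representation $\E$ of $\Sp_{8kn+2n}(\A)$ with parameter $\varphi\boxplus(\tau,4n)$. By \eqref{standard} and \cite{MW89}, its constant term along $\GL_{4kn}\times G$ is a nonzero subspace of
\begin{equation}\label{constantE}
\Delta(\tau,2n)|\det|^{-n}\rtimes\overline\pi .
\end{equation}
Write the symplectic space of dimension $8kn+2n$ as $W^{(k+1)}\oplus V_0$, with $\dim W=2n$. Then $\Sp(V_0)=H_n$, and we define
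\[
\D=\{\eta^{W,k+1}:\eta\in\E\}.
\]
This is an $H_n(\A)$-stable space of smooth functions of uniform moderate growth on $[H_n]$.

\begin{thm}\label{nonvanishing}
If $L(\frac12,\pi\times\tau)\neq0$, then $\xi(\phi,\theta)\neq0$ for some $\phi\in\pi$ and $\theta\in\D$.
\end{thm}

\begin{thm}\label{tower}
If $\xi(\phi,\theta)\neq0$ for some $\phi\in\pi$ and $\theta\in\K_n$, then the Eisenstein series induced from $\tau|\det|^s\otimes\overline\pi$ has a pole at $s=j+\frac12$ for some integer $j\geq0$.
\end{thm}

\begin{thm}\label{unramified}
Let $v$ be a finite place at which $\tau$ is unramified. For any irreducible representation $\sigma$ of $G(F_v)$, the $H_n(F_v)$-module
\[
\big(\chi_1({\det}_{4n})\times\dots\times\chi_k({\det}_{4n})\rtimes\sigma\big)_{\fu_{k+1},f_{k+1}}
\]
is of type $I_{n,v}$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{descent}]
Suppose that $L(\frac12,\pi\times\tau)\neq0$. For almost all $v$, the representation $\E_v$ is the spherical constituent of the induced representation in Theorem \ref{unramified}, with $\sigma=\overline\pi_v$. The map $\E\to\D$ factors through the twisted Jacquet module at $v$. So $\D$ is of type $I_{n,v}$, and Lemma \ref{recognize} gives $\D\subset\K_n$. Together with Theorem \ref{nonvanishing}, this proves Theorem \ref{descent}. Each element of $\K_n$ is a finite sum of vectors in irreducible summands, so (1) implies (2) in Theorem \ref{main}.

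Conversely, assume (2). Theorem \ref{tower} gives a pole at $j+\frac12$. By Proposition \ref{pole}, $j=0$ and $L(\frac12,\pi\times\tau)\neq0$.
\end{proof}

\section{The basic non-vanishing}\label{sec-nonvanishing}

We prove Theorem \ref{nonvanishing}. Let $S_{2k}$ be the irreducible symplectic representation of $\mathfrak{sl}_2$ of dimension $2k$. Let $D=X\oplus X'$ be a split quadratic space, with $X$ and $X'$ isotropic of dimension $2n$. Write the symplectic space of $\E$ as
\[
V=(D\otimes S_{2k})\oplus V_1,\qquad \Sp(V_1)=G .
\]
Let $f,h$ come from the action of $\mathfrak{sl}_2$ on $S_{2k}$. They are centralized by $\SO(D)\times G$. We are in the setting of Lemma \ref{deform}, with $L=X\otimes S_{2k}$, $L'=X'\otimes S_{2k}$ and $R=\GL(X)\times G$.

In this section $\g_j$ is the space of $h$-weight $j$, and $\g_{j,z}$ is its subspace of $Z$-weight $z$. Let $\GL(X)N$ be the stabilizer of $X$ in $\SO(D)$. The characters of $[N]$ are the $\psi_T$, with $T\in\mathfrak{so}(D)(F)$ of $Z$-weight $-2$. We call $T$ non-degenerate if $T:X\to X'$ is bijective.

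\subsection{A Fourier--Jacobi coefficient}
The group $J=\exp\g_{\geq1}$ maps onto the Heisenberg group of $\g_1\cong D\otimes V_1$. Let $\omega$ be the Weil representation of $J(\A)\rtimes(\SO(D)\times G)(\A)$ attached to $\psi_f$. Realize it on the Schwartz space $\mathcal S(\g_{1,-1}(\A))$, and let $\vartheta_\Phi$ be the theta series of $\Phi$. In this model the functional $\Phi\mapsto\Phi(0)$ is invariant under $\exp\g_{1,1}$ and $N$, and
\[
\omega(mg)\Phi(y)=|\det m|^{n}\,\Phi(\Ad(mg)^{-1}y),\qquad m\in\GL(X)(\A),\ g\in G(\A).
\]
Let $\mathcal A$ be the span of the functions on $[\SO(D)]$ given by
\[
\alpha(r)=\int_{[G]}\int_{[J]}\eta(urg)\,\overline{\vartheta_\Phi(urg)}\,\phi(g)\,du\,dg,\qquad\eta\in\E,\ \phi\in\pi .
\]
It is stable under right translation by $\SO(D)(\A)$. Let $\alpha_T$ be the $\psi_T$-coefficient of $\alpha$ along $N$. Put
\[
\n^\sharp=\g_{\geq2}+\g_{1,1}+\mathrm{Lie}(N),\qquad \eta_\Phi=\int_{\g_{1,-1}(\A)}\overline{\Phi(y)}\,\exp(y)\cdot\eta\,dy .
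\]
Unfold the theta series, and substitute $y\mapsto\Ad(mg)y$, which has Jacobian $|\det m|^{-2n}$. This gives
\begin{equation}\label{unfold}
\alpha_T(m)=|\det m|^{-n}\int_{[G]}\FF_{\n^\sharp,f+T}(\eta_\Phi)(mg)\,\phi(g)\,dg .
\end{equation}
The vectors $\eta_\Phi$ span $\E$.

One root exchange passes from $\n^\sharp$ to $\n_1$. Indeed, the two algebras differ only in that $\n^\sharp$ contains $\fb=\g_{2,-2}$, while $\n_1$ contains all of $\g_{0,2}$. The kernel of $\mathrm{ad}(f)$ on $\g_{0,2}$ is $\mathrm{Lie}(N)$, and $\mathrm{ad}(f)$ is injective on $\g_{2,-2}$. Moreover, $T$ pairs trivially with all commutators in $\n^\sharp+\n_1$. So Lemma \ref{exchange} applies to $f+T$, with $\fc=\n^\sharp\cap\n_1$ and with $\fa$ a complement of $\mathrm{Lie}(N)$ in $\g_{0,2}$ on which $T$ vanishes. The exchange is equivariant for $G$, and for $R$ when $T=0$.

\subsection{The exponent at infinity}

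\begin{lem}\label{exponent}
There is a nonzero linear functional $\Lambda$ on $\mathcal A$ such that
\[
\Lambda(um\cdot\alpha)=|\det m|^n\Lambda(\alpha),\qquad u\in N(\A),\ m\in\GL(X)(\A).
\]
\end{lem}

\begin{proof}
Apply the exchange above and Lemma \ref{deform}(2) to \eqref{unfold} with $T=0$. We compute the powers of $|\det m|$ which appear.

The determinant of $m$ on $L$ is $(\det m)^{2k}$. The $(2k,2n)$-coefficient of $\Delta(\tau,2n)$ is nonzero. It is invariant under the diagonal $\GL_{2n}(\A)$, because $\tau$ has trivial central character \cite[Claim 8, Proposition 24]{CFGK}. By \eqref{modulus} and \eqref{constantE},
\[
\FF_{\n_\infty,f}(\eta')(mg)=|\det m|^{4k^2n+k}\,\FF_{\n_\infty,f}(\eta')(g),\qquad\eta'\in\E .
\]
As functions of $g\in G(\A)$, these coefficients lie in $\overline\pi$ and are not all zero.

The exchanges remove exactly the part of $\g_{\geq2}$ of negative $Z$-weight. Its part of weight $-1$ consists of $k-1$ copies of $X'\otimes V_1$, and contributes the exponent $-2n(k-1)$. The whole space of $Z$-weight $-2$ is $\mathrm{Sym}^2L'$, with exponent $-2k(4kn+1)$. Its part of $h$-weight $0$ consists of $k$ copies of $X'\otimes X'$, with exponent $-4kn$. The part of positive $h$-weight contributes half the difference, namely $-k(4kn+1)+2kn$.

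Including the factor in \eqref{unfold}, the total exponent is
\[
(4k^2n+k)-2n(k-1)-k(4kn+1)+2kn-n=n .
\]
Since $\phi$ is rapidly decreasing, we obtain, for fixed $m$ and $s\to\infty$,
\[
\alpha_0(a_sm)=|\det(a_sm)|^n\int_{[G]}\FF_{\n_\infty,f}(\eta')(g)\,\phi(g)\,dg+O_B(e^{-Bs}).
\]
Here determinants are taken on $X$, and every $\eta'\in\E$ occurs for some $\alpha\in\mathcal A$. So we may take $\Lambda(\alpha)=\lim_{s\to\infty}|\det a_s|^{-n}\alpha_0(a_s)$.
\end{proof}

\begin{lem}\label{nonsingular}
There are $\alpha\in\mathcal A$ and a non-degenerate $T$ with $\alpha_T(1)\neq0$.
\end{lem}

\begin{proof}
Suppose not. Then $\alpha_T$ vanishes identically for all $\alpha$ and all non-degenerate $T$. Fix a finite place $v$. Let $\mu\in C_c^\infty(N(F_v))$ have Fourier transform supported on the non-degenerate elements. The Fourier expansion along $N$ shows that $\mu*\alpha$ vanishes at all $r\in\SO(D)(\A)$ with $r_v=1$. By weak approximation, $\mu*\alpha=0$.

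Let $w\in\SO(D)(F_v)$ be a Weyl element interchanging $X$ and $X'$. Choose $\alpha$ with $\Lambda(w\cdot\alpha)\neq0$, and put $\beta(u)=\Lambda(wu\cdot\alpha)$ for $u\in N(F_v)$. Let $m(u)$ be the $\GL(X)$-component in the Iwasawa decomposition of $wu$. Then $|\det m(u)|\leq1$. The modulus character of $\GL(X)N$ is $|\det|^{2n-1}$, so $|\det m(u)|^{2n-1}$ is integrable on $N(F_v)$. By Lemma \ref{exponent},
\[
|\beta(u)|^2\ll|\det m(u)|^{2n}\leq|\det m(u)|^{2n-1}.
\]
Thus $\beta\in L^2(N(F_v))$. It is annihilated by convolution with every $\mu$ as above. Its Fourier transform is therefore supported on the degenerate elements, which form a set of measure zero. Hence $\beta=0$, contradicting $\beta(1)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{nonvanishing}}
By Lemma \ref{nonsingular}, formula \eqref{unfold} and the exchange from $\n^\sharp$ to $\n_1$, there are $\eta\in\E$, $\phi\in\pi$ and a non-degenerate $T$ such that
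\begin{equation}\label{raised}
\int_{[G]}\FF_{\n_1,f+T}(\eta)(g)\,\phi(g)\,dg\neq0 .
\end{equation}
The elements $T$ and $Z$ belong to an $\mathfrak{sl}_2$-triple in $\mathfrak{so}(D)$, under which $D$ is a sum of $2n$ two-dimensional representations. By the Clebsch--Gordan formula, we can identify
\[
V=W^{(k+1)}\oplus W^{(k)}\oplus V_1,\qquad f+T=f_{k+1}+f_k,
\]
with $h+Z$ acting by the natural grading.

Apply Lemma \ref{shuffle} with $p=k+1$. Let $B_1,\dots,B_{k-1}$ be the first $k-1$ blocks of $W^{(k)}$, and let $C$ be the sum of its middle block and $V_1$. The block $B_j$ has the same weight as $A_{j+1}$, so $\n_1=\n_{\mathbf i}$ with $i_j=j+1$. The constant sequence gives $\fu_{k+1}+\fu_k$. Hence \eqref{raised} equals
\[
\int_{[G]}\big(\eta_1^{W,k+1}\big)^{W,k}(g)\,\phi(g)\,dg=\xi\big(\phi,\eta_1^{W,k+1}\big)(1)
\]
for some $\eta_1\in\E$. This proves Theorem \ref{nonvanishing}. \qed

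\section{Constant terms of the kernel}\label{sec-tower}

We prove Theorem \ref{tower}. Write $G=\Sp(C)$. For integers $0\leq j\leq n/2k$, put
\[
n_j=n-2kj,\qquad\ell_j=n_j+j\geq1,
\]
and let $W_j$ be a symplectic space of dimension $2n_j$. Then $\Sp(W_j^{(k)}\oplus C)=H_{\ell_j}$. Take the largest $j$ for which
\begin{equation}\label{occurs}
\int_{[G]}\theta^{W_j,k}(g)\,\phi(g)\,dg\neq0\qquad\text{for some }\theta\in\K_{\ell_j},\ \phi\in\pi .
\end{equation}
By assumption, \eqref{occurs} holds for $j=0$.

Let $\dim Y=2k$, and put $G'=\Sp(Y\oplus C\oplus Y^*)$ and $V=W_j^{(k)}\oplus Y\oplus C\oplus Y^*$. Thus $\Sp(V)=H_{\ell_j+1}$. For $\theta\in\K_{\ell_j+1}$, consider the function $\Xi=\theta^{W_j,k}$ on $[G']$, and its constant term $\Xi_Y$ along the stabilizer of $Y$ in $G'$.

Apply Lemma \ref{shuffle} with $p=k$, $m=1$, $B_1=Y$ and $f=f_k$, and lower $i_1$ from $k$ to $1$. Grade $V$ by giving $Y$, $A_a$ and $C$ the weights $2k$, $2k-2a$ and $0$. The algebra we reach is $\g_{\geq2}$ without the summand $\Hom(A_1,Y)$. Fourier expansion along that summand gives
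\begin{equation}\label{expansion}
\Xi_Y(bg)=|\det b|^{-2n_j(k-1)}\sum_{x\in\Hom(Y,A_1)(F)}\FF_{\g_{\geq2},\,f_k+x}(\theta')(bg)
\end{equation}
for $b\in\GL(Y)(\A)$ and $g\in G(\A)$. Here $\theta'\in\K_{\ell_j+1}$ depends on $\theta$, and every $\theta'$ occurs. The sum of the absolute values has moderate growth, so we may integrate against $\phi$ term by term.

\begin{lem}\label{terms}
Every term of \eqref{expansion} with $x\neq0$ has integral zero against every $\phi\in\pi$.
\end{lem}

\begin{proof}
Translating $\theta'$, we may assume that $b=1$. Put $f=f_k+x$, and let $I\subset W_j$ be the image of $x$. Since $f^k$ maps $Y$ onto $I\subset A_k$, we have $f^{2k}\neq0$ unless $I$ is isotropic. By Lemma \ref{small}(1), we may assume that $I$ is isotropic.

Suppose that $Y_0=\ker x$ is nonzero. Let $u_1\in\Hom(Y/Y_0,Y_0)$, extended by zero on the other blocks. Then $fu_1=u_1f=0$. The kernel of $f^{2k-1}$ on $Y$ is $Y_0$, so $u_1=Ef^{2k-1}$ for some $E\in\Hom(A_{2k-1},Y_0)$. As $fE=0$, condition \eqref{higman} holds. By Lemma \ref{small}(2) with $d=0$, the coefficient is left invariant under $\exp\Hom(Y/Y_0,Y_0)(\A)$. It therefore factors through the constant term of $\theta'$ along $N_{Y_0}$. This constant term vanishes by Lemma \ref{recognize}, since $0<\dim Y_0<2k$.

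Suppose finally that $x$ is injective, so that $n_j\geq2k$. Write $W_j=I\oplus W_{j+1}\oplus I'$, with $I'$ isotropic and dual to $I$. Let $L$ be the sum of $Y$ and the $2k-1$ copies of $I$. Let $L'$ be the sum of $Y^*$ and the copies of $I'$. Put $V_1=W_{j+1}^{(k)}\oplus C$. We are in the setting of Lemma \ref{deform}, and our grading is the one given by $h+Z$.

By Lemma \ref{deform}(1) with $R=G$, the term is obtained from a constant term along $N_L$. By Lemma \ref{recognize}, it is a function $\theta_1^{W_{j+1},k}$ with $\theta_1\in\K_{\ell_j+1-2k}=\K_{\ell_{j+1}}$. Its integral against $\phi$ vanishes by the maximality of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
The term $x=0$ in \eqref{expansion} is the constant term of $\theta'$ along $N_Y$, followed by the coefficient in \eqref{occurs}. By Lemma \ref{recognize}, that constant term lies in $\tau|\det|^{-\ell_j-1/2}\rtimes\K_{\ell_j}$. Choose an irreducible $\Theta\subset\K_{\ell_j}$ on which \eqref{occurs} holds, and apply Lemma \ref{up} to it. We see that the term $x=0$ has nonzero integral against $\pi$ for some $\theta'$.

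By \eqref{modulus}, the characters $\delta_{P_Y}^{1/2}$ of $\Sp(V)$ and of $G'$ differ by $|\det|^{n_j(2k-1)}$. So the exponent of the term $x=0$, normalized for $G'$, is
\[
-\ell_j-\half+n_j(2k-1)-2n_j(k-1)=-j-\half .
\]
This computation and Lemma \ref{terms} apply to all right translates of $\Xi$. We have thus found a function $\Xi$ of uniform moderate growth on $[G']$ whose component along the cuspidal datum $\mathfrak X=(\GL_{2k}\times G,\tau\otimes\overline\pi)$ is a nonzero element of $\tau|\det|^{-j-1/2}\rtimes\overline\pi$.

By \cite[\S2.9]{BPCZ}, there is a function $\Xi_{\mathfrak X}$ of uniform moderate growth which has the same component along $\mathfrak X$ and no other cuspidal component. It is an automorphic form by \cite[I.3.4]{MW95}, and it is square-integrable because its exponent is negative. The discrete spectrum attached to $\mathfrak X$ consists of residues of the Eisenstein series induced from $\tau\otimes\overline\pi$ \cite[Chapters V and VI]{MW95}. Hence this Eisenstein series has a pole at $j+\frac12$.
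\end{proof}

\section{The unramified computation}\label{sec-unramified}

We prove Theorem \ref{unramified}. All groups are now taken over $F_v$, and we omit $v$. Let $V$ be the symplectic space of dimension $8kn+2n$, and let $G=\Sp(W)$. Write $W^-$ for $W$ with the negated form, which is isomorphic to $W$. We have $\Sp(W^{(k)}\oplus V)=H_{3n}$. Consider the $G\times\Sp(V)$-module
\[
\mathcal M=(I_{3n})_{\fu_k,f_k}.
\]
By exactness, Theorem \ref{unramified} follows from the next two lemmas.

\begin{lem}\label{open}
For every irreducible representation $\sigma$ of $G$, the representation $\chi_1({\det}_{4n})\times\dots\times\chi_k({\det}_{4n})\rtimes\sigma$ is an $\Sp(V)$-subquotient of $\mathcal M$.
\end{lem}

\begin{proof}
Write $V=Y_1\oplus\dots\oplus Y_k\oplus W^-\oplus Y_k^*\oplus\dots\oplus Y_1^*$, with $\dim Y_i=4n$. Let $W^\Delta\subset A_k\oplus W^-$ be the diagonal. Realize $I_{3n}$ as induced from the stabilizer $Q$ of the isotropic flag with successive quotients
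\[
A_1^*\oplus Y_1,\quad\dots,\quad A_{k-1}^*\oplus Y_{k-1},\quad W^\Delta\oplus Y_k .
\]
The element $f_k$ lies in the nilradical of $\mathfrak q=\mathrm{Lie}(Q)$, so $\psi_{f_k}$ is trivial on $\exp(\fu_k\cap\mathfrak q)$.

Let $P=(\prod_i\GL(Y_i)\times\Sp(W^-))N_P$ be the evident parabolic subgroup of $\Sp(V)$. The stabilizer of the flag in $\exp\fu_k\rtimes(G\times\Sp(V))$ is $\exp(\fu_k\cap\mathfrak q)\rtimes P^\Delta$. Here $P^\Delta$ is $P$ with the factor $\Sp(W^-)$ embedded diagonally in $G\times\Sp(W^-)$. The orbit of the flag is locally closed. It gives a subquotient of $\mathcal M$ which is compactly induced, without normalization, from a character of $P^\Delta$.

On $\GL(Y_i)$, this character is $\chi_i(\det)\,\delta_Q^{1/2}$ times the absolute value of the determinant on $\fu_k/(\fu_k\cap\mathfrak q)$. The exponent of $\delta_Q^{1/2}$ is $6n(k-i)+3n+\frac12$. The summands of the quotient on which $\GL(Y_i)$ acts are $\Hom(Y_i,A_a)$ for $a<k$, and $\Hom(Y_i^*,A_a)$ for $a<i$. They contribute $-2n(k-1)+2n(i-1)$. The total is $4n(k-i)+3n+\frac12$, which is the exponent of $\delta_P^{1/2}$.

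The subquotient is therefore $\chi_1({\det}_{4n})\times\dots\times\chi_k({\det}_{4n})\rtimes C_c^\infty(G)$. Every irreducible $\sigma$ is a quotient of $C_c^\infty(G)$.
\end{proof}

\begin{lem}\label{inverse}
Write $V=(W^-)^{(k+1)}\oplus V_0$, with $\Sp(V_0)=H_n$. As an $H_n$-module, $\mathcal M_{\fu_{k+1},f_{k+1}}$ is a direct sum of copies of $I_n$.
\end{lem}

\begin{proof}
Apply Lemma \ref{shuffle} with $p=m=k$ and $f=f_k+f_{k+1}$. Let $B_1,\dots,B_k$ be the first $k$ blocks of $(W^-)^{(k+1)}$, and let $C=W^-\oplus V_0$. The constant sequence gives the module in question. Pass to the admissible sequence $i_j=\max(1,j-1)$. Give $A_a$, $B_j$ and $C$ the weights $2k-2a$, $2k+2-2j$ and $0$. Then
\[
\g_{\geq2}=\n_{\mathbf i}\oplus\Hom(A_1,B_1).
\]
So our module is the space of compactly supported sections of a $G\times H_n$-equivariant sheaf on $\Hom(B_1,A_1)=\End(W)$. The stalk at $x$ is $(I_{3n})_{\g_{\geq2},f+x}$.

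The operator $(f+x)^k$ maps $B_1$ onto the graph of $x$ in $W\oplus W^-$. Hence $(f+x)^{2k}=0$ if and only if this graph is isotropic, that is, if and only if $x\in G$. By Lemma \ref{small}(1), the sheaf is supported on the closed subset $G$ of $\End(W)$. The group $G$ acts simply transitively on this subset and commutes with $H_n$. Our module is therefore the tensor product of $C_c^\infty(G)$ with the stalk at the identity.

Take $x$ to be the identity, and put $f'=f+x$. The space $L=\bigoplus_{a<2k}f'^aB_1$ is free over $F_v[f']/(f'^{2k})$, and it is Lagrangian in $W^{(k)}\oplus(W^-)^{(k+1)}$. Free modules over this ring are injective, so $L$ has a graded $f'$-stable complement $L_0$. Define $\kappa:L_0\to L$ by $\langle\kappa y,y'\rangle=\langle y,y'\rangle$ for $y,y'\in L_0$. Then $L'=(1-\frac12\kappa)L_0$ is a graded, $f'$-stable, isotropic complement of $L$.

We are in the setting of Lemma \ref{deform}, with $V_1=V_0$, and our grading is the one given by $h+Z$. By part (1) of that lemma, the stalk is obtained from $I_{3n}$ by taking the Jacquet module along $N_L$ and then the $(2k,2n)$-coinvariants on $\GL(L)$.

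By the geometric lemma, this Jacquet module has a filtration indexed by integers $a_i,b_i\geq0$ with $a_i+b_i\leq6n$ and $\sum_i(a_i+b_i)=4kn$. The graded pieces are
\[
\rho_{a,b}\otimes\Big(\mathop{\textstyle\prod}_{i=1}^k\big(\chi_i|\cdot|^{(a_i-b_i)/2}\big)({\det}_{6n-a_i-b_i})\rtimes1\Big).
\]
Here the product denotes parabolic induction, and $\rho_{a,b}$ is induced from a character of $\prod_i\GL_{a_i}\times\GL_{b_i}$.

Suppose that $\rho_{a,b}$ has nonzero $(2k,2n)$-coinvariants. As in the proof of Lemma \ref{small}, the nilradical of a parabolic subalgebra with these $2k$ block sizes contains an element $z$ whose lowest graded component is $f'|_L$. Then
\[
2n=\mathrm{rank}\,(f'|_L)^{2k-1}\leq\mathrm{rank}\,z^{2k-1}\leq\min_i\min(a_i,b_i).
\]
This forces $a_i=b_i=2n$ for all $i$. Only one graded piece survives, and it gives a multiple of $I_n$.
\end{proof}

This proves Theorem \ref{unramified}, and with it Theorems \ref{main} and \ref{descent}.

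\begin{thebibliography}{AGIKMS}

\bibitem[Art13]{Art} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem[Ato17]{Ato} H. Atobe, \emph{A theory of Miyawaki liftings: the Hilbert--Siegel case}, arXiv:1712.03624.

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[BZ76]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BPCZ22]{BPCZ} R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, \emph{The global Gan--Gross--Prasad conjecture for unitary groups: the endoscopic case}, Publ. Math. IH\'ES 135 (2022).

\bibitem[CFGK19]{CFGK} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. 217 (2019).

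\bibitem[GGP12]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[Gin03]{G03} D. Ginzburg, \emph{A construction of CAP representations in classical groups}, Int. Math. Res. Not. (2003).

\bibitem[Gin08]{G08} D. Ginzburg, \emph{Endoscopic lifting in classical groups and poles of tensor $L$-functions}, Duke Math. J. 141 (2008).

\bibitem[GJR04]{GJR} D. Ginzburg, D. Jiang and S. Rallis, \emph{On the nonvanishing of the central value of the Rankin--Selberg $L$-functions}, J. Amer. Math. Soc. 17 (2004).

\bibitem[GRS99]{GRS99} D. Ginzburg, S. Rallis and D. Soudry, \emph{On a correspondence between cuspidal representations of $\GL_{2n}$ and $\widetilde{\Sp}_{2n}$}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

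\bibitem[GS20]{GS20} D. Ginzburg and D. Soudry, \emph{Integrals derived from the doubling method}, Int. Math. Res. Not. (2020).

\bibitem[GS21]{GS21} D. Ginzburg and D. Soudry, \emph{Two identities relating Eisenstein series on classical groups}, J. Number Theory 221 (2021).

\bibitem[GS24]{GS24} D. Ginzburg and D. Soudry, \emph{A new regularized Siegel--Weil type formula. Part I}, Geom. Funct. Anal. 34 (2024).

\bibitem[GGS17]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017).

\bibitem[GZ14]{GZ} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014).

\bibitem[HD26]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Hou26]{Hou} A. X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.

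\bibitem[How81]{How} R. Howe, \emph{Automorphic forms of low rank}, in Lecture Notes in Math. 880, Springer, 1981.

\bibitem[Ich05]{Ich} A. Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. 162 (2005).

\bibitem[Ike06]{Ike} T. Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).

\bibitem[JS81]{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).

\bibitem[Jia14]{J14} D. Jiang, \emph{Automorphic integral transforms for classical groups I: endoscopy correspondences}, in Contemp. Math. 614, 2014.

\bibitem[JLS16]{JLS} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016).

\bibitem[JLZ13]{JLZ} D. Jiang, B. Liu and L. Zhang, \emph{Poles of certain residual Eisenstein series of classical groups}, Pacific J. Math. 264 (2013).

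\bibitem[JZ20]{JZ} D. Jiang and L. Zhang, \emph{Arthur parameters and cuspidal automorphic modules of classical groups}, Ann. of Math. 191 (2020).

\bibitem[JY23]{JY} Y. Jin and P. Yan, \emph{$L$-functions for $\Sp(2n)\times\GL(k)$ via non-unique models}, arXiv preprint, 2023.

\bibitem[KRS92]{KRS} S. S. Kudla, S. Rallis and D. Soudry, \emph{On the degree $5$ $L$-function for $\Sp(2)$}, Invent. Math. 107 (1992).

\bibitem[LM17]{LM} E. Lapid and Z. Mao, \emph{Whittaker--Fourier coefficients of cusp forms on $\widetilde{\Sp}_n$: reduction to a local statement}, Amer. J. Math. 139 (2017).

\bibitem[Li92]{Li} J.-S. Li, \emph{Nonexistence of singular cusp forms}, Compositio Math. 83 (1992).

\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

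\end{thebibliography}

\end{document}
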